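# On Goldbach's Problem and Sárközy's Theorem for Primes with Prescribed Signs of Hecke Eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that all but $O(x^{1-\delta})$ even integers up to $x$ are sums of two primes at which given newforms have Hecke eigenvalues of prescribed signs. This is Theorem 1, an analogue of the theorem of Montgomery and Vaughan [16]. The forms have square-free level and may be holomorphic or Maass. The dependence on them is polynomial, and neither the Ramanujan conjecture nor a zero-free strip is assumed. Theorem 2 is a corresponding analogue of Green's power saving [7] in Sárközy's theorem for shifted primes. No attempt is made to compute $\delta$.

## 1. Introduction

We first fix the normalisation. By a *form* we mean a cuspidal newform $f$, holomorphic or Maass, of square-free level $q_0\ge1$ and trivial character. Put $C=C(f)=q_0(|\nu|+2)$, where $\nu$ is the weight or the spectral parameter. For $k=0,1,2,4$ write
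$$
L(s,\mathrm{sym}^kf)=\prod_p\prod_{j=0}^k\big(1-\alpha_{k,j}(p)p^{-s}\big)^{-1}=\sum_{n\ge1}\lambda_k(n)n^{-s},\tag{1.1}
$$
with critical line $\operatorname{Re}s=\frac12$. Thus $k=0$ gives $\zeta(s)$, and $\lambda_1=\lambda_f$ is the sequence of Hecke eigenvalues. All $\lambda_k(n)$ are real, and for $p\nmid q_0$
$$
\lambda_f(p)^2=1+\lambda_2(p),\qquad \lambda_f(p)^4=2+3\lambda_2(p)+\lambda_4(p).\tag{1.2}
$$
Holomorphic forms satisfy Deligne's bound $|\lambda_f(p)|\le2$. In general we have the bound of Kim–Sarnak [13, Appendix 2],
$$
|\alpha_{k,j}(p)|\le p^{7k/64},\tag{1.3}
$$
and its analogue for the $\Gamma$-factors.

Our main results are the following.

**Theorem 1.** *There is an absolute constant $\delta>0$ with the following property. Let $f_1,f_2$ be forms, possibly equal, with $C(f_i)\le C$, and let $\varsigma_1,\varsigma_2\in\{\pm1\}$. Then all but $O(Cx^{1-\delta})$ even integers $m\le x$ can be written as*
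$$
m=p_1+p_2,\qquad \varsigma_1\lambda_{f_1}(p_1)>0,\quad \varsigma_2\lambda_{f_2}(p_2)>0.\tag{1.4}
$$
*Given three such forms and three signs, every odd $n\ge c\,C^{2/\delta}$ is a sum of three primes with $\varsigma_i\lambda_{f_i}(p_i)>0$. The constant $c$ and the implied constant are absolute.*

**Theorem 2.** *Let $G(X)=g_0+g_1X+g_2(X^2-1)$ be a real polynomial with $g_0>0$. There is a $\delta=\delta(G)>0$ such that, for every form $f$, the following holds. If no two elements of a set of integers $A\subset[1,x]$ differ by $p-1$, where $p\nmid q_0$ is a prime with $G(\lambda_f(p))>0$, then*
$$
|A|\ll_G Cx^{1-\delta}.\tag{1.5}
$$

For holomorphic $f$, the choice $G=X(X\pm2)$ gives (1.5) for the primes with $\pm\lambda_f(p)>0$. Both theorems therefore apply, for instance, to the primes at which Ramanujan's function is positive. For Maass forms, $G=2-X^2$ gives (1.5) for the primes at which the Ramanujan conjecture holds.

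The point of these assertions is the power of $x$ that is saved. The known uniform bounds for $\sum_{p\le x}\lambda_f(p)e(p\theta)$ save a factor $\exp(-c\sqrt{\log x})$; see Fouvry–Ganguly [4], and Jiang–Lü [12] for higher rank. A power saving in that sum, even at $\theta=0$, would give $L(s,f)$ a zero-free strip. Such a strip has recently been obtained for Dirichlet $L$-functions [18], but we know of none for the forms considered here. Earlier work is discussed further in Section 5.

We shall show that the sum does have a power saving after $\lambda_f(p)$ is altered by a uniformly small amount. Fix a smooth non-increasing function $v$ with $v=1$ on $[0,1]$ and $v=0$ on $[2,\infty)$. For a sequence $b$ put
$$
\widehat b(\theta)=\sum_{n\ge1}b(n)v(n/x)e(n\theta),\qquad e(\theta)=e^{2\pi i\theta}.
$$
Let $\vartheta(n)=\log n$ if $n$ is a prime not dividing $q_0$, and $\vartheta(n)=0$ otherwise. With $c_q$ the Ramanujan sum, put, as in Heath-Brown [9],
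$$
\Lambda_Q(n)=\sum_{q\le Q}\frac{\mu(q)}{\varphi(q)}c_q(n).
$$
Let $\mathfrak M$ be the set of $\theta=a/q+\xi$ with $(a,q)=1$ and $q(1+x|\xi|)\le Q$.

**Theorem 3.** *There are absolute constants $c_0,\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, $x^\delta\ge C$ and $Q=x^{10\delta}$. Then there are real functions $\eta_0,\eta_1,\eta_2,\eta_4$ on the primes, with*
$$
\eta_0\ll x^\varepsilon,\qquad |\eta_1|,|\eta_2|\le e^{-c_0/\delta},\qquad |\eta_4|\le1+e^{-c_0/\delta},\tag{1.6}
$$
*such that*
$$
(\eta_0\vartheta-\Lambda_Q)^\wedge(\theta)\ll x^{1-\delta}\qquad(\theta\in\mathbb R),\tag{1.7}
$$
$$
\big((\lambda_k-\eta_k)\vartheta\big)^\wedge(\theta)\ll x^{1-\delta}\qquad(\theta\in\mathbb R,\ k=1,2),\tag{1.8}
$$
$$
\big((\lambda_4-\eta_4)\vartheta\big)^\wedge(\theta)\ll x^{1-\delta}\qquad(\theta\in\mathfrak M).\tag{1.9}
$$

Here and below $\varepsilon>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\delta$, $\varepsilon$ and $G$, but never on the forms.

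## 2. Twisted symmetric power *L*-functions

For $k\le4$ the lift $\mathrm{sym}^kf$ is automorphic [6], [13], [14]. As $q_0$ is square-free, each of its finite components is unramified or an unramified twist of the Steinberg representation. A character fixing it under twisting is thus unramified at every prime, and hence trivial. By the criteria of [6] and [14], the lifts are therefore cuspidal. Their twists by distinct primitive characters are distinct.

For a Dirichlet character $\chi$ put
$$
L_k(s,\chi)=\sum_n\lambda_k(n)\chi(n)n^{-s}.
$$
If $\chi$ is primitive of conductor $r$, the same local description shows that this is exactly $L(s,\mathrm{sym}^kf\otimes\chi)$. Apart from $\zeta(s)$, these functions are entire. They satisfy the usual functional equations and convexity bounds, and their analytic conductor at height $t$ is
$$
\ll\big(Cr(1+|t|)\big)^{k+1}.\tag{2.1}
$$

**Lemma 1.** *Let $b(n)$ be the coefficients of $L$, $L'$, $1/L$ or $L'/L$, where $L=L(s,\mathrm{sym}^kf)$. Then*
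$$
\sum_n|b(n)|^2n^{-1-\varepsilon}\ll C^\varepsilon.\tag{2.2}
$$
*The same holds for the Dirichlet convolution $|b_1|*|b_2|$ of two such sequences.*

*Proof.* Put $a_h=\sum_j\alpha_{k,j}(p)^h$. The $p$-factor of $L^{\pm1}$ is $\exp(\pm\sum_ha_hp^{-hs}/h)$. Expand the exponential and apply Cauchy's inequality, as in Motohashi [17, Section 2]. This shows that $|b(p^m)|^2$ is at most the coefficient of $p^{-ms}$ in
$$
\exp\Big(\sum_h|a_h|^2p^{-hs}/h\Big).
$$
For $p\nmid q_0$ this is the $p$-factor of $L(s,\mathrm{sym}^kf\times\mathrm{sym}^kf)$. For $p\mid q_0$ we have $|a_h|\le1$. At any fixed $s>1$ the Rankin–Selberg function is $O(C^\varepsilon)$, by Li [15]. This proves (2.2) for $L^{\pm1}$.

The same majorant serves for $L'$ and $L'/L$, up to a factor $O(\log^2n)$. The last assertion follows from Cauchy's inequality and the divisor bound. ∎

Let $Y\ge C$. Let $\mathcal Z_k$ be the collection of pairs $(\chi,\rho)$ in which $\chi$ is primitive of conductor at most $Y$, and $\rho=\beta+i\gamma$ is a zero of $L_k(s,\chi)$ with $\beta\ge\frac12$ and $|\gamma|\le Y$. Zeros are counted with multiplicity. For $N=Y^\tau$ put
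$$
z_k=\sum_{(\chi,\rho)\in\mathcal Z_k}N^{(\beta-1)/2}.
$$

**Lemma 2.** *There are absolute constants $c,\tau_0>0$ such that, for $\tau\ge\tau_0$,*
$$
1-z_0\gg Y^{-\varepsilon},\qquad z_1,z_2\le e^{-c\tau}(1-z_0),\qquad z_4\le(1+e^{-c\tau})(1-z_0).\tag{2.3}
$$

*Proof.* We use two known facts. All constants in them are absolute.

First, there is a $c_1\in(0,1]$ such that at most one pair in the four collections together has $\beta>1-c_1/\log Y$, and its zero is real. This is the standard zero-free region [11, Theorem 5.10] combined with the extension of Page's theorem to distinct cuspidal representations [10, Theorem A]. We call such a pair exceptional. Cuspidal $L$-functions on $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$ have no exceptional zero [10, Theorem C], [1]. So, with $c_1$ small, an exceptional pair lies in $\mathcal Z_0$ or $\mathcal Z_4$. If there is one in $\mathcal Z_0$, put $\kappa=(1-\beta)\log Y$; otherwise put $\kappa=1$.

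Secondly,
$$
\#\{\text{non-exceptional }(\chi,\rho)\in\mathcal Z_k:\ \beta\ge\sigma\}\ll\kappa Y^{c_2(1-\sigma)}.\tag{2.4}
$$
For $k=0$ this is Bombieri [2, Théorème 14]. For $k\ge1$ it follows from Brumley–Thorner–Zaman [3, Theorems 1.2 and 1.4], who prove the following. Consider cuspidal representations of a fixed degree, with analytic conductors $\mathfrak c\le\mathfrak C$, whose local parameters satisfy
$$
\prod_p\sum_{h\ge0}\Big(\max_j|\alpha_j(p)|^2p^{-1-\varepsilon}\Big)^h\ll\mathfrak c^{\,\varepsilon}.\tag{2.5}
$$
Then their $L$-functions have in all $O\big((\mathfrak CT)^{c(1-\sigma)}\big)$ zeros with $\beta\ge\sigma\ge\frac12$ and $|\gamma|\le T$. In degree at least two, this bound may be multiplied by $\min\{1,(1-\beta_1)\log\mathfrak CT\}$ whenever $\beta_1$ is a real zero of a real Dirichlet $L$-function of conductor at most $2\mathfrak C$.

Our twists satisfy (2.5). Indeed $\max_j|\alpha_{k,j}(p)|^2$ is at most $p^{7/8}$ and is $\ll1+\lambda_k(p)^2$, so the Rankin–Selberg bound used in Lemma 1 applies.

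For $\tau\ge4c_2$, partial summation in (2.4) shows that the non-exceptional pairs contribute to $z_k$
$$
\ll\kappa\int_{c_1}^\infty\tau e^{-\tau y/2+c_2y}\,dy\ll\kappa e^{-c_1\tau/4}.
$$
An exceptional pair in $\mathcal Z_0$ contributes $e^{-\kappa\tau/2}\le1-\kappa/2$, so in that case $1-z_0\ge\kappa/4$ for large $\tau$. If there is no such pair, then $z_0\ll e^{-c_1\tau/4}$, while an exceptional pair in $\mathcal Z_4$ contributes at most $1$ to $z_4$. Finally, $\kappa\gg Y^{-\varepsilon}$ by Siegel's theorem. In each case (2.3) follows. ∎

## 3. Exponential sum tools

In this section
$$
0<\delta\le\tfrac1{2000},\quad C\le x^\delta,\quad Q=x^{10\delta},\quad Y=Q^3,\quad \sqrt x\le N\le x,\tag{3.1}
$$
so that $Q\le N^{1/100}$. We may suppose that $x$ is large. The function $w(y)=v(y)-v(2y)$ is non-negative and supported in $[\frac12,2]$. Put
$$
S(b)=S(b;\theta)=\sum_pb(p)(\log p)\,w(p/N)e(p\theta).
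$$

A *quasi-character* is a pair $\psi=(\chi,s)$, where $\chi$ is primitive and $\operatorname{Re}s\le0$. We write $\psi(p)=\chi(p)p^s$. We call $\psi$ *small* if
$$
\operatorname{cond}\chi\le Q,\qquad|\operatorname{Im}s|\le Q^2,\qquad\operatorname{Re}s\ge-\tfrac12.
$$

**Lemma 3.** *Let $\theta\notin\mathfrak M$. Then, for $k=1,2$ and every small $\psi=(\chi_0,s_0)$,*
$$
S(\lambda_k)\ll x^{1+\varepsilon}Q^{-1/8},\qquad S(\psi)\ll N^{\operatorname{Re}s_0}x^{1+\varepsilon}Q^{-1/8}.\tag{3.2}
$$

*Proof.* In this proof $\varepsilon$ is small and fixed. By Dirichlet's theorem, $\theta=a/q+\xi$ with $(a,q)=1$, $q\le\sqrt N$ and $|\xi|\le1/(q\sqrt N)$. Put $T=1+N|\xi|$ and $H=qT$. Since $\theta\notin\mathfrak M$,
$$
QN/x<H\le2\sqrt N.\tag{3.3}
$$

For $\chi$ modulo $q$, let $L=L(s,\chi)$ denote $L_k(s,\chi)$ in the first case of (3.2). In the second case let it denote $L_0(s-i\operatorname{Im}s_0,\chi\chi_0)$, with the pointwise product of characters. There we also extract the factor $N^{\operatorname{Re}s_0}$ and replace $w(y)$ by $y^{\operatorname{Re}s_0}w(y)$.

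By (1.3), adding the higher powers of primes not dividing $q$ changes the sum by $O(N^{3/4})$. Expand $e(an/q)$ in characters modulo $q$. Gauss sums have modulus at most $\sqrt q$, so Mellin inversion gives
$$
S\ll N^{3/4}+\frac{\sqrt q}{\varphi(q)}\sum_{\chi\bmod q}\Big|\int_{(1+\varepsilon)}\frac{L'}L(s,\chi)N^s\widetilde w(s)\,ds\Big|,\tag{3.4}
$$
where $\widetilde w(s)=\int w(y)e(N\xi y)y^{s-1}dy$. For $s=\sigma+it$ with $\sigma$ bounded, and any fixed $j$,
$$
\widetilde w(s)\ll T^{-1/2}(1+|t|/T)^{-j}.\tag{3.5}
$$
This follows from the first and second derivative tests if $|t|\le100T$, and from repeated integration by parts otherwise. Hence all integrals below may be cut off at $|t|=T'=TN^\varepsilon$.

We shall use Gallagher's inequality [5, Theorem 2],
$$
\sum_{\chi\bmod q}\int_{-T'}^{T'}\Big|\sum_nb(n)\chi(n)n^{-it}\Big|^2dt\ll\sum_n(qT'+n)|b(n)|^2.\tag{3.6}
$$
We claim that, for $\frac12+\varepsilon\le\sigma\le\frac12+3\varepsilon$,
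$$
J=\sum_{\chi\bmod q}\int_{-\infty}^\infty|L(\sigma+it,\chi)|^2e^{-|t|/T'}dt\ll N^{O(\varepsilon)}(QH)^{3/2}.\tag{3.7}
$$
For Dirichlet $L$-functions this follows from the convexity bound. For $k=1,2$ we use a reflection argument of Ramachandra's type [20]. With $X=(QH)^{3/2}N^{10\varepsilon}$, we have
$$
L(s,\chi)=\sum_n\frac{\lambda_k(n)\chi(n)}{n^s}e^{-n/X}-\frac1{2\pi i}\int_{(1-2\sigma)}L(s+z,\chi)\Gamma(z)X^zdz.
$$
For $|t|\le T'N^\varepsilon$, the functional equation and (2.1) give
$$
|L(1-\sigma+it,\chi)|\ll N^{\varepsilon^2}(QHN^{2\varepsilon})^{3(\sigma-1/2)}|L(\sigma+it,\chi)|.
$$
The factor $N^{\varepsilon^2}$ accounts for the Euler factors at $p\mid q$, each of which is bounded above and below by (1.3). After multiplication by $X^{1-2\sigma}$, the coefficient on the right is at most $N^{-\varepsilon^2}$. Larger $|t|$ contribute negligibly, by the exponential weights and the convexity bound. Minkowski's inequality, (3.6) and Lemma 1 now give
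$$
J^{1/2}\ll N^{O(\varepsilon)}(H+X)^{1/2}+N^{-\varepsilon^2}J^{1/2}.
$$
As $J$ is finite, (3.7) follows. By Cauchy's formula it holds also for $L'$ on the line $\sigma=\frac12+2\varepsilon$.

Let $F$ and $K$ be the partial sums of $-L'/L$ and $1/L$ over $n\le U=H^{5/8}$. We insert in (3.4) Vaughan's identity [21],
$$
-\frac{L'}L=\big(F-LFK-L'K\big)+\Big(-\frac{L'}L-F\Big)(1-LK).
$$
Both factors in the last product have coefficients supported on $n>U$. By (3.6) and Lemma 1, each has mean square $\ll N^{O(\varepsilon)}H/U$ on the line $\sigma=1+\varepsilon$. In view of (3.5), this product contributes $\ll N^{1+O(\varepsilon)}H^{-1/8}$.

In the remaining terms we move the contour to $\sigma=\frac12+2\varepsilon$. A pole is met only in the Dirichlet case, and then for at most one $\chi$. By (3.5) it contributes $\ll N^{1+O(\varepsilon)}H^{-1/2}$. On the new line, $F$, $K$ and $FK$ have mean squares $\ll N^{O(\varepsilon)}H^{5/4}$. By (3.7) and Cauchy's inequality, the new integrals contribute
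$$
\ll N^{1/2+O(\varepsilon)}H^{-1/2}(QH)^{3/4}H^{5/8}\ll Q^{3/4}N^{15/16+O(\varepsilon)}.
$$
By (3.1) and (3.3), all these contributions are $\ll x^{1+O(\varepsilon)}Q^{-1/8}$. ∎

Now let $\theta=a/q+\xi\in\mathfrak M$. For primitive $\chi$ put
$$
\mathfrak g(\chi)=\frac1{\varphi(q)}\sum_{\substack{h\bmod q\\(h,q)=1}}\chi(h)e(ah/q)
$$
if $\operatorname{cond}\chi$ divides $q$, and $\mathfrak g(\chi)=0$ otherwise. Put also
$$
I(s)=\int_0^\infty w(y/N)y^se(\xi y)\,dy,\qquad M(\chi,s)=\mathfrak g(\chi)I(s).
$$
We have $|\mathfrak g|\le1$. Since $N|\xi|\le Q$, integration by parts gives, for bounded $\operatorname{Re}s$ and any fixed $j$,
$$
I(s)\ll N^{1+\operatorname{Re}s}\min\big(1,Q/|\operatorname{Im}s|\big)^j.\tag{3.8}
$$
From here on, the product of two primitive characters means the primitive character inducing it.

**Lemma 4.** *Let $\theta\in\mathfrak M$. For $k=1,2,4$,*
$$
S(\lambda_k)=-\sum_{(\chi,\rho)\in\mathcal Z_k}M(\bar\chi,\rho-1)+O(N/Q).\tag{3.9}
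$$
*For every small $\psi=(\chi_0,s_0)$,*
$$
S(\psi)=M(\chi_0,s_0)-\sum_{(\chi,\rho)\in\mathcal Z_0}M(\chi_0\bar\chi,s_0+\rho-1)+O\big(N^{1+\operatorname{Re}s_0}/Q\big).\tag{3.10}
$$

*Proof.* We treat both assertions together, taking $(\chi_0,s_0)=(1,0)$ in the first and $k=0$ in the second. The primes in $S$ exceed $Q^2$, so
$$
\chi_0(p)e(ap/q)=\sum_\chi\mathfrak g(\chi_0\bar\chi)\chi(p).\tag{3.11}
$$
At most $Q$ primitive characters contribute, each of conductor at most $Q^2$.

For such a $\chi$, apply Mellin inversion to $-L_k'/L_k(s,\chi)$ and move the contour to a line in $-\frac12\le\operatorname{Re}s\le-\frac14$ that stays away from the trivial zeros. On that line the logarithmic derivative is $\ll x^\varepsilon\log(|t|+2)$, by the functional equation and Lemma 1. Higher prime powers are removed by means of (1.3). We obtain
$$
\begin{aligned}
\sum_p\lambda_k(p)\chi(p)p^{s_0}&(\log p)w(p/N)e(p\xi)\\
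&=\mathbf 1_{k=0,\,\chi=1}I(s_0)-\sum_\rho I(s_0+\rho-1)+O\big(N^{\operatorname{Re}s_0+15/16+\varepsilon}\big),
\end{aligned}
$$
where $\rho$ runs over the zeros to the right of that line.

There are $O(\log(x(|t|+2)))$ such zeros with $|\gamma-t|\le1$. By (3.8) with $j=3$, those with $|\gamma|>Y$ contribute $\ll N^{1+\operatorname{Re}s_0}Q^{-3}\log x$. Those with $|\gamma|\le Y$ and $\beta<\frac12$ contribute $\ll N^{1/2+\operatorname{Re}s_0}Q^3\log x$. All three errors are $\ll N^{1+\operatorname{Re}s_0}Q^{-2}$. Summing over $\chi$ according to (3.11) completes the proof. ∎

## 4. Proofs of theorems

*Proof of Theorem 3.* Assume (3.1). Quasi-characters are multiplied by the rule $(\chi,s)(\chi',s')=(\chi\chi',s+s')$. The formal sums
$$
u=\sum_{\psi=(\chi,s)}u_\psi[\psi],\qquad\|u\|=\sum_\psi|u_\psi|N^{(\operatorname{Re}s)/2}<\infty,
$$
form a commutative Banach algebra. For primes $p\ge N/2$ put $u(p)=\sum u_\psi\psi(p)$. Since $p\ge\sqrt N$,
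$$
|u(p)|\le\|u\|.\tag{4.1}
$$
Let $\Pi$ be the projection that deletes every term whose $\psi$ is not small. It does not increase the norm. Put
$$
Z_k=\sum_{(\chi,\rho)\in\mathcal Z_k}[(\bar\chi,\rho-1)],\qquad V_0=[(1,0)],\qquad V_k=-Z_k\quad(k=1,2,4).
$$
Then $\|Z_k\|=z_k$. As $\log N/\log Y\ge1/(60\delta)$, Lemma 2 applies when $\delta_0$ is small. In particular $z_0<1$. The contraction principle therefore gives a solution $u_k$ of
$$
u_k=\Pi(V_k+u_kZ_0),\qquad\text{with}\qquad\|u_k\|\le\frac{\|V_k\|}{1-z_0}.\tag{4.2}
$$
By (2.3), the norms $\|u_k\|$ satisfy the bounds asserted for $\eta_k$ in (1.6). By (4.1), so do the values $u_k(p)$.

Only small quasi-characters occur in $u_k$. Hence Lemma 3 gives
$$
S(u_k)\ll x^{1+\varepsilon}Q^{-1/8}\qquad(\theta\notin\mathfrak M).\tag{4.3}
$$

Let $\theta\in\mathfrak M$, and extend $M$ by linearity. By (3.10),
$$
S(u_k)=M(u_k-u_kZ_0)+O(x^{1+\varepsilon}/Q),
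$$
and by (4.2),
$$
u_k-u_kZ_0=V_k-(1-\Pi)(V_k+u_kZ_0).
$$
Every $\psi=(\chi,s)$ occurring in the last term has $\operatorname{Re}s\ge-1$ and is not small. For such $\psi$ we have
$$
M(\psi)\ll N^{1+(\operatorname{Re}s)/2}/Q.
$$
Indeed, $M(\psi)=0$ if $\operatorname{cond}\chi>Q$, and (3.8) gives the bound if $|\operatorname{Im}s|>Q^2$ or $\operatorname{Re}s<-\frac12$. It follows that
$$
S(u_k)=M(V_k)+O(x^{1+\varepsilon}/Q)\qquad(\theta\in\mathfrak M).\tag{4.4}
$$
Comparing (4.3) with (3.2), and (4.4) with (3.9), we find that
$$
S(\lambda_k-u_k)\ll x^{1+\varepsilon}Q^{-1/8}.\tag{4.5}
$$
This holds for all $\theta$ if $k=1,2$, and for $\theta\in\mathfrak M$ if $k=4$.

For $k=0$, Poisson summation gives
$$
\sum_n\Lambda_Q(n)w(n/N)e(n\theta)=\sum_{r\le Q}\frac{\mu(r)}{\varphi(r)}\sum_{\substack{b\in\mathbb Z\\(b,r)=1}}\int w(y/N)e\big((\theta-b/r)y\big)dy.
$$
The fractions $b/r$ are at least $Q^{-2}$ apart. So all but the one nearest to $\theta$ contribute $O(1)$ in total. If $\theta\in\mathfrak M$, the nearest fraction contributes $M(V_0)$. Otherwise it contributes
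$$
\ll\frac{N}{\varphi(r)(1+N|\theta-b/r|)}\le\frac{x}{\varphi(r)(1+x|\theta-b/r|)}\ll\frac{x^{1+\varepsilon}}Q.
$$
Thus (4.3) and (4.4) give, for all $\theta$,
$$
S(u_0)-\sum_n\Lambda_Q(n)w(n/N)e(n\theta)\ll x^{1+\varepsilon}Q^{-1/8}.\tag{4.6}
$$

Finally, $v(n/x)=\sum_Nw(n/N)$, where $N$ runs over $x,x/2,x/4,\dots$. Write $u_{k,N}$ for the element constructed above, and put $u_{k,N}=0$ if $N<\sqrt x$. Define $\eta_k$ by
$$
v(p/x)\eta_k(p)=\operatorname{Re}\sum_Nw(p/N)u_{k,N}(p),
$$
with $\eta_k(p)=0$ where $v(p/x)=0$. This is a convex combination, so (1.6) holds. Taking real parts preserves (4.5) and (4.6), since $\mathfrak M=-\mathfrak M$. The ranges with $N<\sqrt x$ contribute $O(x^{3/4})$, by (1.3) and the bound $|\Lambda_Q|\le Q$. Summing over $N$, and noting that $Q^{1/8}=x^{5\delta/4}$, we obtain (1.7)–(1.9). ∎

The same summation over $N$, applied to Lemma 3, shows that
$$
(\lambda_k\vartheta)^\wedge(\theta)\ll x^{1-\delta}\qquad(\theta\notin\mathfrak M,\ k=0,1,2).\tag{4.7}
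$$

*Proof of Theorem 1.* Let $\delta$ be a small absolute constant. Let $\mathcal E$ be the set of even $m\in(x/2,x]$ that have no representation (1.4). By dyadic summation it suffices to prove $|\mathcal E|\ll Cx^{1-\delta}$. This is trivial unless $C\le x^\delta$, which we assume. We let $\vartheta$ omit the primes dividing either level; this does not affect (1.7)–(1.9) or (4.7).

Put
$$
B(a,b)=\sum_{n_1+n_2\in\mathcal E}a(n_1)b(n_2)=\int_0^1\widehat a(\theta)\widehat b(\theta)\sum_{m\in\mathcal E}e(-m\theta)\,d\theta
$$
and $E=x^{3/2-\delta+\varepsilon}|\mathcal E|^{1/2}$. Every sequence used below satisfies $\sum_{n\le2x}|a(n)|^2\ll x^{1+\varepsilon}$. This follows from Lemma 1, (1.6) and the bound $\Lambda_Q(n)\ll2^{\omega(n)}\log Q$, where $\omega(n)$ counts distinct prime factors. By Cauchy's inequality and Parseval's identity,
$$
B(a,b)\ll E\quad\text{provided that}\quad\min\big(|\widehat a(\theta)|,|\widehat b(\theta)|\big)\ll x^{1-\delta}\ \text{ for all }\theta.\tag{4.8}
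$$

Let $h=\sqrt{5/2}$. For $i=1,2$ define functions on the primes by
$$
X_i=\varsigma_i\lambda_{f_i},\qquad P_i=(X_i+h)^2,\qquad R_i=(X_i^2-h^2)^2.
$$
Functions with index $i$ will be evaluated at $p_i$. We have the identity
$$
h^2P_1P_2-R_1P_2-P_1R_2=P_1P_2\big(h^2-(X_1-h)^2-(X_2-h)^2\big).\tag{4.9}
$$
The right side can be positive only if $X_1>0$ and $X_2>0$. By the definition of $\mathcal E$, therefore,
$$
h^2B(P_1\vartheta,P_2\vartheta)-B(R_1\vartheta,P_2\vartheta)-B(P_1\vartheta,R_2\vartheta)\le0.\tag{4.10}
$$

By (1.2), with the $\lambda_k$ belonging to $f_i$,
$$
P_i=\tfrac72+2h\varsigma_i\lambda_1+\lambda_2,\qquad R_i=\tfrac{13}4-2\lambda_2+\lambda_4.
$$
Let $P_i^*$ and $R_i^*$ be the results of replacing each $\lambda_k$ here by the function $\eta_k$ that Theorem 3 attaches to $f_i$.

In (4.10) we first replace $R_i$ by $R_i^*$. The condition in (4.8) holds on $\mathfrak M$ by (1.8) and (1.9). It holds off $\mathfrak M$ by (4.7), applied to the other argument of $B$. We then replace $P_i$ by $P_i^*$, using (1.8). The result is
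$$
\sum_{p_1+p_2\in\mathcal E}\vartheta(p_1)\vartheta(p_2)\big(h^2P_1^*P_2^*-R_1^*P_2^*-P_1^*R_2^*\big)\le O(E).\tag{4.11}
$$
By (1.6),
$$
|P_i^*-\tfrac72|\le5e^{-c_0/\delta},\qquad R_i^*\le\tfrac{17}4+3e^{-c_0/\delta}.
$$
Since
$$
\tfrac52\big(\tfrac72\big)^2-2\cdot\tfrac{17}4\cdot\tfrac72=\tfrac78,
$$
the bracket in (4.11) is at least $\frac12$ when $\delta$ is small. Hence $B(\vartheta,\vartheta)\ll E$. By (1.6), (1.7) and (4.8), it follows that
$$
B(\Lambda_Q,\Lambda_Q)=B(\eta_0\vartheta,\eta_0\vartheta)+O(E)\ll x^\varepsilon E.\tag{4.12}
$$

On the other hand, opening the Ramanujan sums and summing geometric series, we get
$$
\sum_{n_1+n_2=m}\Lambda_Q(n_1)\Lambda_Q(n_2)=(m-1)\sum_{q\le Q}\frac{\mu^2(q)c_q(m)}{\varphi(q)^2}+O(Q^4).
$$
The sum over $q$ differs from the complete singular series by $O(2^{\omega(m)}Q^{-1+\varepsilon})$, and that series exceeds $1$ for even $m$. Thus $B(\Lambda_Q,\Lambda_Q)\gg x|\mathcal E|$. With (4.12) this gives $|\mathcal E|\ll x^{1-2\delta+\varepsilon}$, and the first assertion follows.

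For three primes, take $x=n/3$ and define $X_3,P_3,R_3$ as above. The function
$$
h^2P_3-R_3=P_3\big(h^2-(X_3-h)^2\big)
$$
is bounded above by an absolute constant, and is positive only if $X_3>0$. Moreover $h^2P_3^*-R_3^*\ge4$. So (1.8) and (1.9) at $\theta=0$ show that there are $\gg n/\log n$ odd primes $p_3\le2x$ with $X_3(p_3)>0$. If $n\ge c\,C^{2/\delta}$ with $c$ large, these outnumber the $O(Cn^{1-\delta})$ exceptional even integers below $n$. Hence some $n-p_3$ has a representation (1.4). ∎

*Proof of Theorem 2.* Choose $\delta\le\delta_0$ so small that $(|g_1|+|g_2|)e^{-c_0/\delta}\le g_0/2$. We prove (1.5) with $\delta/3$ in place of $\delta$, and may assume that $C\le x^\delta$.

Let $r(n)$ be the number of pairs $a,a'\in A$ with $a-a'=n$. For any sequence $b$, Parseval's identity gives
$$
\Big|\sum_{n\ge0}b(n+1)r(n)\Big|\le|A|\sup_\theta|\widehat b(\theta)|.\tag{4.13}
$$
By hypothesis, the sum on the left is non-positive for $b=G(\lambda_f)\vartheta$. By (1.2), this sequence equals $(g_0+g_1\lambda_1+g_2\lambda_2)\vartheta$. We replace $\lambda_k$ by $\eta_k$, using (1.8), and note that $g_0+g_1\eta_1+g_2\eta_2\ge g_0/2$. This gives
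$$
\sum_{n\ge0}\vartheta(n+1)r(n)\ll x^{1-\delta}|A|.\tag{4.14}
$$

We now introduce the local weights of Green [7, Section 3.1]. Put $\phi_2=0$ and, for odd $p$,
$$
\phi_p(n)=\frac{p-1}{p+1}\big(1+3\cdot\mathbf 1_{p\mid n}-\mathbf 1_{p\mid n-1}\big)-1.
$$
With $D=x^{\delta/2}$, let
$$
W(n)=\sum_{d\le D}\mu^2(d)\prod_{p\mid d}\phi_p(n).
$$
We expand periodic functions of $n$ in the exponentials $e(an/q)$. The absolute values of the coefficients of $\phi_p$ sum to at most $4$, so those of $W$ sum to $O(D^{1+\varepsilon})$. Also $|\phi_p(n)|\le2/p$ unless $p\mid n(n-1)$, so $W(n)\ll x^\varepsilon$ for $2\le n\le x$.

Apply (1.7) and (4.13) to each exponential in $W$, in order to replace $\Lambda_Q$ by $\eta_0\vartheta$. Then use (1.6) and (4.14), estimating the term $n=1$ trivially. We obtain
$$
\sum_{n\ge0}\Lambda_Q(n+1)W(n)r(n)\ll x^{1-\delta/2+\varepsilon}|A|.\tag{4.15}
$$

To bound the left side from below, put
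$$
\ell_p(n)=\frac p{p-1}\mathbf 1_{p\nmid n+1}=1-\frac{c_p(n+1)}{p-1},\qquad\Lambda^*=\prod_{p\le Q}\ell_p.
$$
Every coefficient of $\Lambda^*(n)-\Lambda_Q(n+1)$ is $O(Q^{-1+\varepsilon})$. Hence every coefficient of its product with $W$ is $O(1/D)$.

We have $\ell_2(n)=1+e(n/2)$ and, for odd $p$,
$$
\ell_p(1+\phi_p)=\frac p{p+1}\big(1+3\cdot\mathbf 1_{p\mid n}-\mathbf 1_{p\mid n-1}-\mathbf 1_{p\mid n+1}\big).
$$
This function has mean $1$, and its coefficient at $a/p$, for $p\nmid a$, is
$$
\frac{3-2\cos(2\pi a/p)}{p+1}>0.
$$
Since $\ell_p$ also has mean $1$, the function $\ell_p\phi_p$ has mean $0$.

By the Chinese remainder theorem, the coefficient of $\Lambda^*W$ at a reduced fraction $a/q$ vanishes unless $q$ is square-free, and it arises only from the terms of $W$ with $d\mid q$. It is therefore at most $7^{\omega(q)}/\varphi(q)$ in absolute value. If $q\le D$, all divisors of $q$ occur in $W$. The coefficient is then a product over $p\mid q$ of coefficients of $\ell_p(1+\phi_p)$. So it is positive, it is unchanged under $a\mapsto-a$, and it equals $1$ for $q=1$.

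Let $\Phi_0$ be the part of $\Lambda^*W$ with denominators $q\le D$, and write
$$
\Lambda_Q(n+1)W(n)=\Phi_0(n)+\Phi_1(n).
$$
The function $\Phi_0$ is even and has non-negative coefficients, with constant term $1$. Since $\sum_{n\in\mathbb Z}r(n)e(n\theta)=|\sum_{a\in A}e(a\theta)|^2$, we have
$$
\sum_{n\ge0}\Phi_0(n)r(n)\ge\frac12\sum_{n\in\mathbb Z}\Phi_0(n)r(n)\ge\frac12|A|^2.\tag{4.16}
$$

The frequencies of $\Phi_1$ have denominators at most $QD$, and its coefficients are $O(D^{-1+\varepsilon})$. There are at most $(QD)^2$ such frequencies, and they are at least $(QD)^{-2}$ apart. Hence, uniformly in $\theta$,
$$
\sum_{0\le n<x}\Phi_1(n)e(n\theta)\ll D^{-1+\varepsilon}\big(x+(QD)^4\big)\ll x^{1-\delta/2+\varepsilon}.
$$
By Parseval's identity, $\sum_{n\ge0}\Phi_1(n)r(n)\ll x^{1-\delta/2+\varepsilon}|A|$. Together with (4.15) and (4.16), this gives $|A|\ll x^{1-\delta/2+\varepsilon}$. ∎

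## 5. Concluding remarks

(i) That a log-free density estimate can yield a power saving without a zero-free strip was shown by Montgomery and Vaughan [16], building on Gallagher [5]. In their argument the zeros near $\operatorname{Re}s=1$ are not negligible, but together they amount to only a small multiple of the main term. Green [7] approximated the von Mangoldt function, with a power saving on the Fourier side, by an expression involving those zeros. Grimmelt and Teräväinen [8, Theorem 1.2] obtained an approximation of this quality by Cramér's model together with a term under pointwise control, and applied it to sums of two Chen primes.

Theorem 3 belongs to this line of work. Its particular feature is that the correction found in (4.2) is supported on the primes and is bounded at each of them. This is what allows (4.10) to be converted, term by term, into a statement about unrestricted primes. The case $G=1$ of Theorem 2 is essentially Green's theorem and is not claimed as new. In that case $\eta_0$ takes the place of his damping factor.

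(ii) We have not used the half-plane $\operatorname{Re}s>\frac78$ of [18]. It excludes exceptional zeros of Dirichlet $L$-functions, and so removes the only ineffective step above, the appeal to Siegel's theorem in Lemma 2. For unrestricted primes, much stronger numerical bounds on the Goldbach exceptional set are now available; see, for example, Pintz–Althöfer [19]. Those results do not control the zeros in $\mathcal Z_1$, $\mathcal Z_2$ or $\mathcal Z_4$, which govern the signs of $\lambda_f(p)$.

(iii) The proof of Lemma 3 stops at degree three. For an $L$-function of degree $d$, the factor $H^{3/2}$ in (3.7) becomes $H^{d/2}$, and nothing is saved at $H=\sqrt N$ once $d\ge4$. The polynomial (4.9) is chosen so that each of its terms has degree at most two in one of the variables. It also omits $\lambda_3$, and leaves enough room for an exceptional zero of a twist of $\mathrm{sym}^4f$.

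We have therefore not proved Theorem 1 with both eigenvalues confined to arbitrary subintervals of $[-2,2]$. Nor have we proved Theorem 2 with a sign condition for a Maass form, since no quadratic polynomial with $g_0>0$ is non-positive on a half-line ending at the origin.
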